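\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\de}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[From gliding dislocations to plastic flow]{From gliding dislocations to plastic flow:\\ a global-in-time limit without core radius}
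\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive Orowan's law of plastic flow from the planar dynamics of discrete edge dislocations of both signs. The dislocations glide, interact through the exact singular stress field of an anisotropic crystal, and annihilate when they collide. There is no core radius and no noise. If $N$ dislocations with bounded initial entropy occupy $n$ slip planes, $1\ll n\lesssim\sqrt N$, then subsequences converge for all times, with no regularity assumption on the limit. When each plane carries one sign, the limit solves the Groma--Balogh equations. In the absence of annihilation we also prove a rate of convergence to strong solutions, for up to $N^{1-o(1)}$ planes and for mobility laws with a yield threshold.
\end{abstract}

\maketitle

\section{Introduction}

Metals flow plastically because dislocations glide, and a basic task of the theory is to obtain the continuum laws from the behaviour of the individual defects. For the stored energy in the plane this has been done by $\Gamma$-convergence. Garroni, Leoni, and Ponsiglione~\cite{GLP} derived a strain-gradient energy after cutting out a core around each dislocation, and Ginster~\cite{Gi} removed their separation assumption. Almi, Caponi, Friedrich, and Solombrino~\cite{ACFS}, whose paper is our starting point, reached the same limit with a fractional regularization in place of the core radius. These results are static and do not provide a flow rule.

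In the corresponding dynamic problem, edge dislocations at points $z_i=(x_i,y_i)$, with Burgers vectors $\eps s_ie_1$ and $s_i=\pm1$, move according to
\begin{equation}\label{eq:ddd}
\dot x_i=s_i\Big(\tau(t,z_i)+\eps\sum_{j\ne i}s_j\,k(z_i-z_j)\Big),\qquad \dot y_i=0 .
\end{equation}
Here $\tau$ is the applied shear stress and $k$ is the shear stress of a Volterra dislocation; in an isotropic medium $k$ is a multiple of $x(x^2-y^2)/|z|^4$. The divergent self-energy does not enter~\eqref{eq:ddd}, so the model needs no regularization. Opposite dislocations on one slip plane may collide in finite time, and then they annihilate. This system underlies planar discrete dislocation plasticity~\cite{VN}. For $N\sim1/\eps$ dislocations one expects the plastic slip $\gamma$ to obey \emph{Orowan's law}
\begin{equation}\label{eq:orowan}
\partial_t\gamma=\sigma\,|\partial_x\gamma| ,
\end{equation}
where $\sigma$ is the total shear stress. If the two signs lie on different planes, one expects the equations of Groma and Balogh~\cite{GB},
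\begin{equation}\label{eq:GB}
\partial_t\rho^\pm\pm\partial_x(\sigma\rho^\pm)=0,\qquad \sigma=\tau+k*(\rho^+-\rho^-).
\end{equation}

Whether~\eqref{eq:GB} follows from a discrete system is the central question of Garroni, van Meurs, Peletier, and Scardia~\cite{GMPS}, which is the closest earlier work. They prove convergence when the interaction is smoothed on a scale that vanishes slowly enough, and they give counterexamples, made of short dipoles, when it vanishes fast. As they explain, the global existence theory for~\eqref{eq:GB} of Cannone, El Hajj, Monneau, and Ribaud~\cite{CEMR} rests on the entropy $\int\rho^\pm\log\rho^\pm$, which is infinite for point masses. With the singular interaction, limits are known on a single slip plane, by viscosity methods, for one sign~\cite{FIM} and for two signs with annihilation~\cite{MPP}. In the plane they are known for quasi-static evolutions of one sign~\cite{MPS}. The comparison principle behind~\cite{FIM,MPP} is lost when several planes interact, and the modulated energy method~\cite{Se,NRS} is designed for repulsive interactions and regular limits. See~\cite{NS} for a recent multiscale method that admits attractive Coulomb forces, and~\cite{MT} for the well-posedness of annihilating planar Coulomb particles with noise.

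In the present paper we pass to the limit in~\eqref{eq:ddd} itself. Our main result, Theorem~\ref{t:crowded}, concerns the \emph{crowded regime}, where the number of slip planes diverges but is at most of order $\sqrt N$. It includes the arrangement of $\sqrt N$ dislocations on each of $\sqrt N$ planes. The signs are arbitrary, and opposite dislocations may be arbitrarily close. Along a subsequence, and for all times, the slip profiles of the planes converge to solutions of~\eqref{eq:orowan}, all driven by the stress generated by their average. If each plane carries one sign, this gives~\eqref{eq:GB} globally in time. To our knowledge these are the first derivations of~\eqref{eq:orowan} and~\eqref{eq:GB} from the unregularized deterministic dynamics in two dimensions.

The key fact is that the entropy inequality of~\cite{CEMR} has a discrete counterpart which survives the singularity and the collisions. As in one-dimensional Lagrangian schemes (see, e.g.,~\cite{GT}), we measure density by the distances between neighbours, but we count only neighbours of equal sign. A combinatorial argument shows that the singular part of the interaction decreases this entropy, whatever the signs are (Lemma~\ref{lem:gaps}). The remaining part is still positive semidefinite, by Ingham's inequality (Lemma~\ref{lem:positive}). The resulting dissipation makes the stress H\"older continuous along the slip planes. We can then treat each plane separately, with the staircase formulation of~\cite{FIM,MPP}.

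Theorem~\ref{t:sparse} reaches the \emph{sparse regime}, with up to $N^{1-o(1)}$ planes, each of one sign. It gives a rate of convergence on the whole lifespan of a strong solution. It allows nonlinear mobility laws, and also several slip systems if the force between different species is cut off at the scale of the plane spacing. We estimate the mean square displacement, in the spirit of~\cite{Lo}. Because of the glide constraint, this quantity controls the Wolff energy of the empirical measure on each dyadic scale. Since $k$ is odd, the scales are almost orthogonal~\cite{ENV,AE}, and Gronwall's lemma loses only $\sqrt{\log N}$. A loss of this size is also exploited, for different reasons, in~\cite{LP}.

\paragraph*{\bf Outlook}
Theorem~\ref{t:crowded} holds along subsequences, as we have no uniqueness result for weak solutions of the coupled limit system. We exclude the spontaneous formation of oscillations between neighbouring planes only while the limit density is bounded (Corollary~\ref{c:closed}). In the sparse regime, annihilation and the passage beyond strong solutions remain open. Boundaries and dislocation sources are not considered.

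\paragraph*{\bf Plan of the paper}
Section~\ref{s:prelim} contains the facts we need about $k$ and the notion of solution for~\eqref{eq:orowan}. The models and results are stated in Section~\ref{s:main}. Section~\ref{s:entropy} establishes the entropy estimate, and Sections~\ref{s:crowded} and~\ref{s:sparse} prove the two theorems. Two auxiliary proofs are in the Appendix.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
We write $z=(x,y)$, and $J$ is the rotation by $\pi/2$. The Fourier transform is $\hat f(\zeta)=\int fe^{-i\zeta\cdot z}\,\de z$, with $\zeta=(p,q)$. We fix a radial $\chi\in C_c^\infty(B_1;[0,1])$ equal to $1$ on $B_{1/2}$. The norm dual to the bounded Lipschitz norm is $\|\cdot\|_*$. For functions on $\R$, $\TV$ is the total variation, $\osc_r$ is the largest oscillation on an interval of length $r$, and $\|\cdot\|_{1/2}$ is the sum of the supremum norm and the $\frac12$-H\"older seminorm.

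We set $\Ent(f)\coloneqq\int|f|\log(1+|f|)$, with value $+\infty$ on measures that are not absolutely continuous. This functional is weakly$^*$ lower semicontinuous. For absolutely continuous $f$ and $0<r<1$,
\begin{equation}\label{eq:osc}
\osc_rf\le\sqrt r+\frac2{\log(1/r)}\int_{\{|f'|>r^{-1/2}\}}|f'|\log(1+|f'|)\,\de x .
\end{equation}

\subsection{The Volterra kernel}
Let $\C$ be a symmetric elasticity tensor, zero on skew matrices and positive definite on symmetric ones. As in~\cite{ACFS,GLP}, let $\eta_\xi$ be the $(-1)$-homogeneous solution of
$$\Curl\eta_\xi=\xi\delta_0,\qquad\Div\C\eta_\xi=0\quad\text{in }\R^2,$$
where $(\Curl\eta)_i=\partial_x\eta_{i2}-\partial_y\eta_{i1}$. It is odd, smooth away from $0$, and linear in $\xi$, see~\cite{BBS}. For unit vectors $\xi,\xi'$, the glide force exerted by a dislocation $\xi'$ on a dislocation $\xi$ is
$$k_{\xi\xi'}\coloneqq\xi\cdot\C\eta_{\xi'}J\xi,\qquad\text{and we set}\quad k\coloneqq k_{e_1e_1}.$$

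\begin{lemma}\label{lem:kernel}
\begin{itemize}
\item[$(i)$] There is a positive definite quartic form $P$ such that $\hat k=-ipq^2/P$. Thus $\partial_xk$ has the symbol $m(p,q)\coloneqq p^2q^2/P(p,q)\ge0$.
\item[$(ii)$] For $y\ne0$, the Fourier transform of $\partial_xk(\cdot,y)$ is $|p|g(py)$, where
$$g(s)\coloneqq\frac1{2\pi}\int_\R m(1,q)e^{iqs}\,\de q,\qquad|g(s)|\le Ce^{-c|s|}.$$
Moreover, $k(x,0)=c_0/x$ with $c_0\coloneqq g(0)/\pi>0$.
\item[$(iii)$] We have $k_{\xi\xi}=-\xi\cdot\nabla V_\xi$, where $V_\xi(z)=-c_\xi\log|z|+v_\xi(z/|z|)$, $c_\xi>0$, and $v_\xi$ is smooth, even, and nonnegative.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E\coloneqq\eta_{e_1}^{\rm sym}$ and $A\coloneqq J\zeta\otimes J\zeta$. The curl equation gives $\partial_{yy}E_{11}-2\partial_{xy}E_{12}+\partial_{xx}E_{22}=-\partial_y\delta_0$, that is, $\hat E:A=iq$. By equilibrium $\C\hat E$ is a multiple of $A$. Hence $\C\hat E=iqA/P$ with $P\coloneqq\C^{-1}A:A$, and $(i)$ follows from $A_{12}=-pq$.

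The first claim in $(ii)$ follows by inverting the transform in $q$. The function $m(1,\cdot)$ is rational and integrable, without real poles, so $g$ decays exponentially. The transform of $k(\cdot,y)$ is $-i\,{\rm sgn}(p)g(py)$, and letting $y\to0$ identifies $k(x,0)$.

The field $K\coloneqq J^T(\C\eta_\xi)\xi$ is curl-free in $\R^2$, odd, and $(-1)$-homogeneous, and $K\cdot\xi=k_{\xi\xi}$. So $z\cdot K(z)$ is a constant $c_\xi$, and $K=-\nabla V_\xi$ with $V_\xi$ as in $(iii)$, after adding a constant. Finally, $c_\xi=k_{\xi\xi}(\xi)>0$ by $(ii)$ in a rotated frame.
\end{proof}

\subsection{Orowan's law on a slip plane}
Solutions of~\eqref{eq:orowan} in the almost everywhere sense may create dislocations from nothing, as $(t-|x|)_+$ does for $\sigma=1$. We exclude this by the viscosity condition, tested with parabolas and integrated in time.

Fix $M\ge1$. Let $f\colon\R\to\R$ satisfy $\TV(f)\le M$, and take its upper semicontinuous representative. For $\delta>0$ and continuous $u$ we define
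$$f^\delta(x)\coloneqq\max_{x'}\Big\{f(x')-\frac{|x'-x|^2}{2\delta}\Big\},\qquad H_\delta[f,u](x)\coloneqq\max_{x'\text{ maximizer}}u(x')\frac{|x'-x|}{\delta}.$$
Maximizers satisfy $|x'-x|\le\sqrt{2M\delta}$. The function $f^\delta$ is Lipschitz, and its derivative equals $(x'-x)/\delta$ wherever it exists. Moreover,
\begin{equation}\label{eq:supconv}
\|f^\delta-f\|_{L^1(\R)}\le2M\sqrt{2M\delta},\qquad\TV(f^\delta)\le\TV(f).
\end{equation}
The second bound follows from the coarea formula, since $\{f^\delta>c\}$ is a union of intervals of bounded length centred at the points of $\{f>c\}$.

Let $\mathcal X$ be the set of all $\gamma\in C([0,\infty);L^1_\loc(\R))$ with $|\gamma|\le M$ and $\TV(\gamma(t))\le M$ for every $t$. With locally uniform convergence in time, it is a Polish space.

\begin{definition}\label{def:adm}
Let $\int_0^T\|\sigma(t)\|_{1/2}\,\de t<\infty$ for all $T$. We call $\gamma\in\mathcal X$ an \emph{admissible solution} of~\eqref{eq:orowan} if $\int_0^T\Ent(\partial_x\gamma(t))\,\de t<\infty$ for all $T$ and the following holds. There is a set $\mathcal T\ni0$ of times, of full measure, at which $\gamma(t)$ is continuous and such that
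\begin{equation}\label{eq:visc}
\gamma^\delta(t_2,x)-\gamma^\delta(t_1,x)\le\int_{t_1}^{t_2}H_\delta[\gamma(t),\sigma(t)](x)\,\de t
\end{equation}
for all $x\in\R$, $\delta>0$, and $t_1<t_2$ in $\mathcal T$. The same inequality is required for $(-\gamma,-\sigma)$.
\end{definition}

\begin{proposition}\label{prop:adm}
\begin{itemize}
\item[$(i)$] Admissible solutions belong to $W^{1,1}_\loc$ and satisfy~\eqref{eq:orowan} almost everywhere.
\item[$(ii)$] Let $\sigma$ be bounded and log-Lipschitz in $x$, uniformly on $(0,T)$. Then two admissible solutions with the same initial datum coincide on $[0,T]$.
\end{itemize}
\end{proposition}

The proof is in the Appendix.

\section{Main problem}\label{s:main}

\subsection{The model}
The applied stress $\tau$ is bounded, continuous, and Lipschitz in $z$ uniformly in $t$. For $n\in\mathbb N$ let $\eps=\eps_n>0$ and
$$h\coloneqq1/n,\qquad\theta\coloneqq\eps/h .$$
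We consider $n$ slip planes $\R\times\{y_l\}$, with $-M\le y_1<\dots<y_n\le M$ and $y_{l+1}-y_l\ge h$. From now on $l,l'$ label planes and $i,j$ label dislocations, and $\mathcal N_l$ is the set of dislocations present on plane $l$.

The dislocations start at distinct points and follow~\eqref{eq:ddd}. When several of them meet, they are replaced by one dislocation carrying their total sign, or by none if the total is zero. Proposition~\ref{prop:entropy} shows that the total is always $0$ or $\pm1$, and that this rule defines a unique evolution for all $t\ge0$. We set
$$\gamma_l(t,x)\coloneqq\theta\sum_{i\in\mathcal N_l}s_i\mathbf 1_{\{x<x_i(t)\}},\qquad\mu_n^\pm(t)\coloneqq\eps\sum_{s_i=\pm1}\delta_{z_i(t)},\qquad\mu_n\coloneqq\mu_n^+-\mu_n^- .$$
The function $\gamma_l$ is the slip on plane $l$. Neighbouring planes may carry very different profiles, as they do in~\eqref{eq:GB}. We therefore record the distribution of the profiles,
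$$\Pi_n\coloneqq\frac1n\sum_{l=1}^n\delta_{(y_l,\gamma_l)} .$$

A \emph{gap} is an open interval $I$ whose endpoints are two consecutive dislocations of one plane \emph{with the same sign}, denoted by $s_I$. The discrete entropy is
$$\mathcal S\coloneqq h\sum_l\mathcal S_l,\qquad\mathcal S_l\coloneqq\theta\sum_{I\text{ gap on plane }l}\log\Big(1+\frac\theta{|I|}\Big).$$
The assumptions of the crowded regime are:
\begin{itemize}
\item[(A1)] $\eps\le Mh^2$;
\item[(A2)] each plane initially carries at most $M/\theta$ dislocations;
\item[(A3)] $\mathcal S(0)\le M$.
\end{itemize}
By (A2), $\Pi_n$ is a probability measure on $[-M,M]\times\mathcal X$.

\begin{remark}[Initial data]\label{rem:data}
For $N\sim1/\eps$ dislocations, (A1) reads $n\lesssim\sqrt N$. Assumption (A3) is the discrete form of the finite entropy condition of~\cite{CEMR}. It holds if all gaps have length at least $c\theta$. It also holds in expectation for independent positions with a bounded density on each plane. Given $\gamma_0\in C^1_c(\R^2)$, we obtain (A2) and (A3), for a suitable $M$, from
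\begin{equation}\label{eq:data}
y_l=l/n,\qquad\gamma_l(0,x)=\theta\big\lfloor\gamma_0(x,y_l)/\theta+\omega_l\big\rfloor\quad\text{for a.e.\ }x,
\end{equation}
where the shifts $\omega_l\in(0,1)$ are chosen by the coarea formula.
\end{remark}

For the second theorem we allow finitely many species $a$, with unit Burgers directions $\xi_a$ and applied stresses $\tau_a$ as above. Let $\Phi\colon\R\to\R$ be nondecreasing and Lipschitz; the choice $\Phi(\sigma)={\rm sgn}(\sigma)(|\sigma|-\sigma_Y)_+$ models a yield threshold. Write $k_{ab}\coloneqq k_{\xi_a\xi_b}$. A dislocation $i$ of species $a=a(i)$ moves by
\begin{equation}\label{eq:multi}
\dot z_i=\xi_a\,\Phi\Big(\tau_a(t,z_i)+\eps\sum_{j\ne i}k^h_{a\,a(j)}(z_i-z_j)\Big),\qquad
k^h_{ab}\coloneqq\begin{cases}k_{aa}&\text{if }a=b,\\(1-\chi(\cdot/h))k_{ab}&\text{if }a\ne b.\end{cases}
\end{equation}
Here $h>0$ is a free parameter. For the two species $\pm e_1$, with opposite signs on planes at least $h$ apart, the cut-off is never active. If moreover $\Phi(\sigma)=\sigma$ and $\tau_a=\tau$, then~\eqref{eq:multi} is exactly~\eqref{eq:ddd}. The expected limit is
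\begin{equation}\label{eq:multi-limit}
\partial_t\rho_a+{\rm div}\big(\rho_a\Phi(\sigma_a)\xi_a\big)=0,\qquad\sigma_a=\tau_a+\sum_bk_{ab}*\rho_b .
\end{equation}
A weakly continuous distributional solution on $[0,T]$ is called \emph{strong} if $0\le\rho_a\in L^\infty(0,T;L^1\cap L^\infty)$ and $\sigma_a\in L^\infty(0,T;W^{1,\infty})$. For the local existence of regular solutions of the Groma--Balogh equations see~\cite{EH,LMX}.

\subsection{Main results}

\begin{theorem}[Crowded regime]\label{t:crowded}
Assume {\rm(A1)--(A3)} for every $n$. Along a subsequence $n\to\infty$ the following holds.
\begin{itemize}
\item[$(i)$] {\bf Compactness}. The measures $\Pi_n$ converge narrowly to a probability measure $\Pi$ on $[-M,M]\times\mathcal X$, whose first marginal is bounded by the Lebesgue measure. For every $t\ge0$,
\begin{equation}\label{eq:kappa}
\mu_n(t)\xrightharpoonup{*}\kappa(t)\coloneqq-\int\partial_x\gamma(t)\otimes\delta_y\;\de\Pi(y,\gamma),
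\end{equation}
and $\Ent(\kappa(t))\le\int\Ent(\partial_x\gamma(t))\,\de\Pi\le C(1+t)$.
\item[$(ii)$] {\bf Stress}. Let $\sigma\coloneqq\tau+k*\kappa$. For every $T$ we have $\nabla(k*\kappa)\in L^2((0,T)\times\R^2)$ and $\int\!\int_0^T\|\sigma(t,\cdot,y)\|_{1/2}^2\,\de t\,\de\Pi<\infty$.
\item[$(iii)$] {\bf Flow rule}. For $\Pi$-a.e.\ $(y,\gamma)$, the profile $\gamma$ is an admissible solution of
$$\partial_t\gamma=\sigma(t,x,y)\,|\partial_x\gamma|\quad\text{in }(0,\infty)\times\R .$$
\end{itemize}
\end{theorem}

In mechanical terms, the strain $\beta\coloneqq\eta_{e_1}*\kappa$ satisfies $\Curl\beta=\kappa e_1$ and $\Div\C\beta=0$, and $\sigma=\tau+(\C\beta)_{12}$. Together with Remark~\ref{rem:data}, the theorem also gives global existence for the limit system. In two cases $\Pi$ can be eliminated.

\begin{corollary}[Groma--Balogh equations]\label{c:GB}
In Theorem~\ref{t:crowded}, suppose that each plane carries dislocations of one sign only. Then $\mu_n^\pm(t)\xrightharpoonup{*}\rho^\pm(t)$ for all $t\ge0$, with $\Ent(\rho^\pm(t))\le C(1+t)$. The products $\sigma\rho^\pm$ are integrable on $(0,T)\times\R^2$ for every $T$, and~\eqref{eq:GB} holds in $\mathcal D'((0,\infty)\times\R^2)$.
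\end{corollary}

\begin{corollary}[A single slip field]\label{c:closed}
In Theorem~\ref{t:crowded}, take the data~\eqref{eq:data} and suppose that $\kappa$ is bounded on $(0,T)\times\R^2$. Then, up to time $T$, the profile is a function $\gamma(\cdot,\cdot,y)$ of $y\in(0,1)$. Extended by zero in $y$, it solves $\partial_t\gamma=(\tau-k*\partial_x\gamma)|\partial_x\gamma|$.
\end{corollary}

For~\eqref{eq:multi} we write $\mu_a\coloneqq\eps\sum_{a(i)=a}\delta_{z_i}$.

\begin{theorem}[Sparse regime]\label{t:sparse}
Let $(\rho_a)_a$ be a strong solution of~\eqref{eq:multi-limit} on $[0,T]$, and let $0<h\le d\le\frac12$. Assume that at $t=0$, for every species $a$,
\begin{itemize}
\item[\rm(B1)] $\|\mu_a-\rho_a\|_*\le d$;
\item[\rm(B2)] $\mu_a(U)\le Mdh$ for every rectangle $U$ with sides $d$ along $\xi_a$ and $h$ along $J\xi_a$;
\item[\rm(B3)] $\eps^2\sum\log_+(h/|z_i-z_j|)\le d$, where the sum runs over the pairs $i\ne j$ of species $a$.
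\end{itemize}
Then~\eqref{eq:multi} has a unique global solution, and
\begin{equation}\label{eq:rate}
\sup_{t\le T}\sum_a\|\mu_a(t)-\rho_a(t)\|_*\le C\,d^{\,c}\exp\sqrt{\log(1/h)} ,
\end{equation}
where $c,C>0$ do not depend on $\eps$, $h$, $d$, or the initial positions.
\end{theorem}

\begin{remark}[Range of $h$]
Let $h=\eps^\vartheta$ with any $\vartheta\in(0,1)$, and let $\rho^\pm(0)$ have compact support. Draw $\lfloor\|\rho^\pm(0)\|_{L^1}/\eps\rfloor$ independent points of each sign, with law proportional to $\rho^\pm(0)$. Move the positive points to the nearest plane $y\in2h\Z$ and the negative ones to the nearest plane $y\in h+2h\Z$. If $d$ is a small enough power of $\eps$, then (B1)--(B3) hold with probability tending to one. Indeed, (B1) follows from a variance bound on a grid, (B2) from Chernoff's inequality, and the sum in (B3) has expectation $O(h^2)$. So~\eqref{eq:rate} gives an algebraic rate with the exact Volterra interaction. One cannot expect the same for $\vartheta>1$: opposite dislocations on adjacent planes then exert stresses of order $\eps/h\gg1$ on each other and can lock into dipoles, as in the counterexamples of~\cite{GMPS}.
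\end{remark}

\section{Entropy estimate for discrete dislocations}\label{s:entropy}

In this section $n$ is fixed, and constants depend only on $\C$, $\tau$, and $M$. We state the main estimate and deduce it from two lemmas, which are proved in Sections~\ref{ss:gaps} and~\ref{ss:positive}.

\subsection{The entropy inequality}
Let $\ell\coloneqq\lambda h$, where $\lambda=\lambda(\C)\in(0,1)$ is fixed in Lemma~\ref{lem:positive}. We split off the singularity by setting
$$k_{ll'}(x)\coloneqq k(x,y_l-y_{l'})\ \ (l\ne l'),\qquad k_{ll}(x)\coloneqq\frac{c_0x}{x^2+\ell^2},\qquad R(x)\coloneqq\frac{c_0}x-k_{ll}(x)=\frac{c_0\ell^2}{x(x^2+\ell^2)} .$$
The kernel $R$ is odd, and it is positive and decreasing on $(0,\infty)$. The other kernels satisfy
\begin{equation}\label{eq:kll}
|\partial_x^jk_{ll'}(x)|\le C\big(|x|+h(1+|l-l'|)\big)^{-1-j},\qquad j=0,1,2 .
\end{equation}
Let $\kappa_l\coloneqq-\partial_x\gamma_l=\theta\sum_{i\in\mathcal N_l}s_i\delta_{x_i}$. Since $k_{ll}(0)=0$, equation~\eqref{eq:ddd} reads, for $i\in\mathcal N_l$,
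\begin{equation}\label{eq:split}
\dot x_i=s_i\big(u_l(x_i)+\Sigma_i\big),\quad u_l\coloneqq\tau(t,\cdot,y_l)+h\sum_{l'}k_{ll'}*\kappa_{l'},\quad\Sigma_i\coloneqq\eps\!\!\sum_{j\in\mathcal N_l\setminus\{i\}}\!\!s_jR(x_i-x_j).
\end{equation}

Let $\tilde\gamma_l$ be the piecewise affine function that takes the value $\frac12(\gamma_l(x_i-)+\gamma_l(x_i+))$ at each $x_i$ and is constant beyond the outermost dislocations; on an empty plane it is zero. It is constant between neighbours of opposite sign. Therefore
\begin{equation}\label{eq:interp}
|\gamma_l-\tilde\gamma_l|\le\frac\theta2,\qquad\tilde\kappa_l\coloneqq-\partial_x\tilde\gamma_l=\theta\sum_Is_I\frac{\mathbf 1_I}{|I|},\qquad\|\tilde\kappa_l\|_{L^1}\le M,\qquad\mathcal S_l=\Ent(\tilde\kappa_l).
\end{equation}
Finally, we set
$$\tilde\mu\coloneqq h\sum_l\tilde\kappa_l\otimes\delta_{y_l},\qquad\tilde\sigma_l\coloneqq h\sum_{l'}k_{ll'}*\tilde\kappa_{l'},\qquad\mathcal D\coloneqq h\sum_l\int_\R\tilde\kappa_l\,\partial_x\tilde\sigma_l\,\de x .$$

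\begin{proposition}\label{prop:entropy}
Assume {\rm(A1)--(A3)}. The evolution of Section~\ref{s:main} exists for all times and is unique. It has finitely many collisions, and colliding dislocations have alternating signs. For all $T\ge0$,
\begin{equation}\label{eq:entropy}
\mathcal S(T)+\int_0^T\Big(h\sum_l\|u_l\|_{1/2}^2+\int_{\{h|p|\le1\}}m\,|\widehat{\tilde\mu}|^2\,\de\zeta\Big)\de t\le C(1+T).
\end{equation}
\end{proposition}

\begin{lemma}\label{lem:gaps}
Let $x_1<\dots<x_N$ be the dislocations of one plane, with arbitrary signs, and let $\omega\colon(0,\infty)\to[0,\infty)$ be nonincreasing. Then
$$\sum_{\text{gaps }I=(x_i,x_{i+1})}\omega(|I|)\,s_I\,(\Sigma_{i+1}-\Sigma_i)\ge0 .$$
\end{lemma}

\begin{lemma}\label{lem:positive}
There is $\lambda=\lambda(\C)\in(0,1)$ such that
$$h\sum_l\|\partial_x\tilde\sigma_l\|_{L^2}^2+\int_{\{h|p|\le1\}}m\,|\widehat{\tilde\mu}|^2\,\de\zeta\le C\mathcal D .$$
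\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
{\bf Step 1:} \emph{Between collisions.} Integrating by parts,
$$u_l-\tilde\sigma_l=\tau(t,\cdot,y_l)-h\sum_{l'}\partial_xk_{ll'}*(\gamma_{l'}-\tilde\gamma_{l'}).$$
Hence~\eqref{eq:kll}, \eqref{eq:interp}, and (A1) give
\begin{equation}\label{eq:rest}
|\partial_x(u_l-\tilde\sigma_l)|\le C+C\theta h\sum_{l'}\frac1{h^2(1+|l-l'|)^2}\le C+\frac{C\eps}{h^2}\le C .
\end{equation}
Let $\omega(r)\coloneqq\frac1r-\frac1{r+\theta}$, which is positive and decreasing. By~\eqref{eq:split},
$$\dot{\mathcal S}=-\eps\sum_l\sum_{I=(x_i,x_{i+1})}\omega(|I|)\,s_I\Big(\int_I\partial_xu_l\,\de x+\Sigma_{i+1}-\Sigma_i\Big).$$
By Lemma~\ref{lem:gaps} the terms with $\Sigma$ contribute a nonpositive amount. On a gap $I$ we have $\theta s_I\omega(|I|)=\tilde\kappa_l-\pi_l$, where $\pi_l\coloneqq\tilde\kappa_l/(1+|\tilde\kappa_l|)$. Both $\|\pi_l\|_{L^2}^2$ and $\|\tilde\kappa_l-\pi_l\|_{L^1}$ are at most $M$. So~\eqref{eq:rest} and Lemma~\ref{lem:positive} yield
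\begin{equation}\label{eq:diff}
\dot{\mathcal S}\le-h\sum_l\int_\R(\tilde\kappa_l-\pi_l)\,\partial_xu_l\,\de x\le-\mathcal D+C\sqrt{\mathcal D}+C\le-\tfrac12\mathcal D+C .
\end{equation}

{\bf Step 2:} \emph{Collisions.} Let $[t_0,t_1)$ be a maximal interval of existence for~\eqref{eq:ddd}, with $t_1<\infty$. To see that the positions converge as $t\uparrow t_1$ we use moments, as in~\cite{MPP}. For fixed $n$ the functions $u_l$ are bounded, and the singular part of $\frac{\de}{\de t}\sum_{i\in\mathcal N_l}x_i^\nu$, $\nu\in\mathbb N$, is
$$\nu\eps\sum_{i<j}s_is_jR(x_i-x_j)(x_i^{\nu-1}-x_j^{\nu-1}).$$
Since $|xR(x)|\le c_0$, the case $\nu=2$ shows that the positions stay bounded. Then all power sums are Lipschitz in time. They determine the ordered positions continuously, so these converge.

By~\eqref{eq:diff} the entropy stays bounded, so no gap shrinks to a point. Hence the signs alternate in every cluster of dislocations with a common limit. Clusters of even size disappear. A cluster of odd size, possibly a singleton, leaves one dislocation, with the sign of its first and last members. The evolution restarts from distinct positions and with fewer dislocations. This proves existence and uniqueness.

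We claim that $\mathcal S(t_1)\le\mathcal S(t_1-)$. Let $I'$ be a gap after the collision. Just before $t_1$, consider the last member of the cluster at its left end and the first member of the cluster at its right end. They have the same sign, and an even number of dislocations lies between them. So the signs cannot alternate all the way from one to the other, and there is a gap between them. Its limit is contained in $I'$, and distinct $I'$ give distinct gaps. Since $r\mapsto\log(1+\theta/r)$ is positive and decreasing, the claim follows. With~\eqref{eq:diff} we obtain
$$\mathcal S(T)+\frac12\int_0^T\mathcal D\,\de t\le M+CT .$$

{\bf Step 3:} \emph{The stress.} By~\eqref{eq:kll}, the integral of $|u_l|$ over any unit interval is at most $C+Ch\sum_{j=1}^n\log(1+\frac1{jh})\le C$. Together with~\eqref{eq:rest}, this gives $\|u_l\|_{1/2}\le C(1+\|\partial_x\tilde\sigma_l\|_{L^2})$. Now~\eqref{eq:entropy} follows from Step~2 and Lemma~\ref{lem:positive}.
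\end{proof}

\subsection{Proof of Lemma~\ref{lem:gaps}}\label{ss:gaps}
For $x\ne0$ we have
\begin{equation}\label{eq:layer}
R(x)=\int_0^\infty{\rm sgn}(x)\mathbf 1_{\{|x|<r\}}\,|R'(r)|\,\de r .
\end{equation}
By linearity we may replace $\eps R(x)$ by ${\rm sgn}(x)\mathbf 1_{\{|x|<r\}}$, where $r$ differs from all the distances $|x_i-x_j|$. For an interval $U$ let $s(U)\coloneqq\sum_{x_j\in U}s_j$. Call $U$ \emph{occupied} if it contains a dislocation, and \emph{empty} otherwise.

Let $I=(x_i,x_{i+1})$ be a gap. A dislocation $j>i+1$ contributes $-s_j\mathbf 1_{I+r}(x_j)$ to $\Sigma_{i+1}-\Sigma_i$, and $j=i+1$ contributes $s_j-s_j\mathbf 1_{I+r}(x_j)$. The dislocations $j\le i$ behave symmetrically. Hence
$$s_I(\Sigma_{i+1}-\Sigma_i)=2-s_I\,s(I+r)-s_I\,s(I-r),$$
and it suffices to prove
\begin{equation}\label{eq:count}
\sum_\pm\sum_I\omega(|I|)\,|s(I\pm r)|\le2\sum_I\omega(|I|).
\end{equation}

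Split the dislocations in an interval $U$ into maximal runs of alternating signs. Each run has total sign $0$ or $\pm1$, and consecutive runs are separated by a gap. Thus
$$|s(U)|\le\mathbf 1_{\{U\text{ occupied}\}}+\#\{\text{gaps }I'\subset U\}.$$
If $I'\subset I\pm r$, then $\omega(|I|)\le\omega(|I'|)$. Moreover $I'\mp r\subset I$, so $I'\mp r$ is empty, and $I$ is determined by $I'$ and the sign. For each choice of sign we obtain
$$\sum_I\omega(|I|)\,|s(I\pm r)|\le\sum_{I\,:\,I\pm r\text{ occupied}}\omega(|I|)+\sum_{I'\,:\,I'\mp r\text{ empty}}\omega(|I'|).$$
When we add the two inequalities, every gap is counted exactly twice on the right. This is~\eqref{eq:count}.\qed

\subsection{Proof of Lemma~\ref{lem:positive}}\label{ss:positive}
For $p\ne0$ consider the Hermitian $n\times n$ matrices
$$G(p)\coloneqq\big(g(p(y_l-y_{l'}))\big)_{l,l'},\qquad\tilde G(p)\coloneqq G(p)-g(0)\big(1-e^{-\lambda h|p|}\big){\rm Id}.$$
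The Fourier transform of $\partial_xk_{ll}$ is $g(0)|p|e^{-\ell|p|}$. With Lemma~\ref{lem:kernel}, this shows that $\partial_xk_{ll'}$ has the transform $|p|\tilde G_{ll'}(p)$ for all $l,l'$. We also have
\begin{equation}\label{eq:G}
\langle G(p)v,v\rangle=\frac1{2\pi|p|}\int_\R m(p,q)\Big|\sum_lv_le^{-iqy_l}\Big|^2\de q .
\end{equation}
The decay of $g$ and Schur's test give
\begin{equation}\label{eq:offdiag}
\|G(p)-g(0){\rm Id}\|\le C\sum_{j\ge1}e^{-cjh|p|}\le\frac{C_1e^{-c_1h|p|}}{h|p|}.
\end{equation}
Let $a_0\coloneqq\max\{1,C_1/g(0)\}$ and $\lambda\le c_1$. If $h|p|\ge a_0$, then~\eqref{eq:offdiag} implies $\tilde G(p)\ge0$.

For $h|p|\le a_0$ we use Ingham's inequality~\cite{In}: if the numbers $y_l$ are $h$-separated and $U$ is an interval of length $4\pi/h$, then
$$\int_U\Big|\sum_lv_le^{-iqy_l}\Big|^2\de q\ge\frac ch|v|^2$$
with an absolute constant $c>0$. On $U=[1/h,(1+4\pi)/h]$ we have $m(p,q)\ge ch^2p^2$. So~\eqref{eq:G} gives $G(p)\ge c_2h|p|\,{\rm Id}$, with $c_2=c_2(\C)>0$. If also $\lambda\le c_2/(2g(0))$, it follows that $\tilde G(p)\ge\frac12G(p)$.

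Using~\eqref{eq:offdiag} once more, we conclude that
$$0\le h|p|\tilde G(p)\le C\,{\rm Id}\quad\text{for all }p\neq0,\qquad\tilde G(p)\ge\tfrac12G(p)\quad\text{for }h|p|\le1 .$$
Let $v_l(p)$ be the Fourier transform of $\tilde\kappa_l$. By Plancherel's theorem,
$$\mathcal D=\frac h{2\pi}\int_\R\big\langle h|p|\tilde Gv,v\big\rangle\,\de p,\qquad h\sum_l\|\partial_x\tilde\sigma_l\|_{L^2}^2=\frac h{2\pi}\int_\R\big|h|p|\tilde Gv\big|^2\de p\le C\mathcal D .$$
The remaining bound follows from~\eqref{eq:G}, because $\widehat{\tilde\mu}(p,q)=h\sum_lv_l(p)e^{-iqy_l}$.\qed

\section{The crowded regime}\label{s:crowded}

We first show that each discrete profile satisfies~\eqref{eq:visc} up to a small error, although the terms $\Sigma_i$ are unbounded. We then prove compactness and identify the limit.

\begin{lemma}\label{lem:visc}
For every $\delta>0$ there is $C_\delta$, independent of $n$, such that for all $l$, $x$, and $t_1<t_2$,
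\begin{equation}\label{eq:dvisc}
\gamma_l^\delta(t_2,x)-\gamma_l^\delta(t_1,x)\le\int_{t_1}^{t_2}\big(H_\delta[\gamma_l(t),u_l(t)](x)+C_\delta h\big)\,\de t .
\end{equation}
The same holds for $(-\gamma_l,-u_l)$.
\end{lemma}

\begin{proof}
We drop the index $l$. Between collisions,
$$\gamma^\delta(t,x)=\max_U\Big\{\gamma_U-\frac{\dist^2(x,U(t))}{2\delta}\Big\},$$
where $U(t)$ runs over the finitely many intervals into which the dislocations divide the line. The value $\gamma_U\in\theta\Z$ of $\gamma$ on $U(t)$ does not depend on $t$. So $\gamma^\delta(\cdot,x)$ is a maximum of $C^1$ functions, and at almost every time its derivative is that of a maximizing one. At a collision, intervals only disappear or merge, so $\gamma^\delta$ cannot jump upwards. It therefore suffices to bound the derivative for a maximizing $U$.

If $x\in\overline U$, the derivative vanishes, and $H_\delta\ge0$ because $x$ is a maximizer. Otherwise let $x_i$ be the endpoint of $U$ closest to $x$, and let $v\coloneqq|x_i-x|/\delta\in(0,\sqrt{2M/\delta}\,]$. By maximality, $\gamma=\gamma_U-\theta$ just on the other side of $x_i$, so $s_i={\rm sgn}(x-x_i)$. By~\eqref{eq:split} the derivative equals $v\,u(x_i)+v\Sigma_i$, and $v\,u(x_i)\le H_\delta$.

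It remains to show that $v\Sigma_i\le C_\delta h$. By~\eqref{eq:layer},
$$\Sigma_i=h\int_0^\infty\Delta(r)|R'(r)|\,\de r,\qquad\Delta(r)\coloneqq\gamma(x_i+r)+\gamma(x_i-r)-2\gamma_U+\theta .$$
Maximality gives
$$\gamma(x_i+s_ir)\le\gamma_U-vr+\frac{r^2}{2\delta},\qquad\gamma(x_i-s_ir)\le\gamma_U+vr+\frac{r^2}{2\delta}.$$
Hence $\Delta(r)\le\theta+r^2/\delta$. For $r<r_0\coloneqq\min\{2v\delta,\theta/(2v)\}$, the two right-hand sides are smaller than $\gamma_U$ and $\gamma_U+\theta$, respectively. Since $\gamma$ takes values in $\theta\Z$, we get $\Delta(r)\le0$ for these $r$. Using $R(r_0)\le c_0/r_0$ and $\int_0^\infty r^2|R'|\,\de r=\pi c_0\ell$, we find
$$v\Sigma_i\le c_0h\Big(\frac{\theta}{2\delta}+2v^2+\frac{\pi v\ell}{\delta}\Big)\le C_\delta h .$$
The statement for $(-\gamma,-u)$ follows because~\eqref{eq:split} is invariant under $(s_i,u)\mapsto(-s_i,-u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crowded}(i)]
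Define
$$B_l\coloneqq\mathcal S_l(0)+\int_0^\infty e^{-t}\big(\mathcal S_l(t)+\|u_l(t)\|_{1/2}^2\big)\,\de t .$$
By~\eqref{eq:entropy} we have $\frac1n\sum_lB_l\le C$. For almost every $x$, $H_\delta[\gamma_l,u_l]\le\|u_l\|_\infty|\partial_x\gamma_l^\delta|$. So Lemma~\ref{lem:visc}, applied to $\pm\gamma_l$, and~\eqref{eq:supconv} give
$$\|\gamma_l(t_2)-\gamma_l(t_1)\|_{L^1(-L,L)}\le C\sqrt\delta+C_T\sqrt{B_l(t_2-t_1)}+4LTC_\delta h\qquad\text{for }t_1<t_2\le T .$$
Here $\delta$ is arbitrary, $h\to0$, and each $n$ contributes finitely many profiles, all continuous in time. Hence, for every $B$, the profiles with $B_l\le B$, taken over all $n$, are equicontinuous. By the theorems of Helly and Arzel\`a--Ascoli they form a relatively compact subset of $\mathcal X$. By Markov's inequality $(\Pi_n)_n$ is tight, and a subsequence converges narrowly to some $\Pi$. The bound on its first marginal follows from $y_{l+1}-y_l\ge1/n$.

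For $\varphi\in C^1_c(\R^2)$ we have
$$\int\varphi\,\de\mu_n(t)=\iint\gamma(t,x)\,\partial_x\varphi(x,y)\,\de x\,\de\Pi_n(y,\gamma).$$
Since $|\mu_n(t)|(\R^2)\le M$, this proves~\eqref{eq:kappa}. As $\theta\le Mh\to0$, \eqref{eq:interp} shows that also $\tilde\mu(t)\xrightharpoonup{*}\kappa(t)$.

By Skorokhod's theorem there are random indices $l_n$, uniform in $\{1,\dots,n\}$, and a random pair $(y,\gamma)$ with law $\Pi$, such that
\begin{equation}\label{eq:skor}
(y_{l_n},\gamma_{l_n})\to(y,\gamma)\quad\text{almost surely}.
\end{equation}
By~\eqref{eq:interp} and lower semicontinuity, $\Ent(\partial_x\gamma(t))\le\liminf_n\mathcal S_{l_n}(t)$. Fatou's lemma and~\eqref{eq:entropy} bound its expectation by $C(1+t)$. The bound for $\Ent(\kappa(t))$ follows from Jensen's inequality and the bound on the marginal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crowded}(ii) and (iii)]
{\bf Step 1:} \emph{Convergence of the stress.} The transforms $\widehat{\tilde\mu}(t)$ converge weakly$^*$ in $L^\infty$ to $\hat\kappa(t)$. Thus~\eqref{eq:entropy} gives $\int_0^T\!\int m|\hat\kappa|^2\,\de\zeta\,\de t<\infty$. By Lemma~\ref{lem:kernel}(i) we have $|\zeta|^2|\hat k|^2\le Cm$, so $\nabla(k*\kappa)\in L^2((0,T)\times\R^2)$.

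For $r\ge h$ let $k^r\coloneqq(1-\chi(\cdot/r))k$. By~\eqref{eq:kll}, for every $l'$,
$$h\sum_l\|k_{ll'}-k^r(\cdot,y_l-y_{l'})\|_{L^1(\R)}\le Ch\sum_{1\le j\le2r/h}\log\Big(1+\frac r{jh}\Big)+h\int_{\{|x|>r\}}|R|\,\de x\le Cr .$$
Also $\|k-k^r\|_{L^1(\R^2)}\le Cr$, and the law of $y$ is bounded by the Lebesgue measure. Hence, for every $t$,
$$\mathbb E\big\|u_{l_n}-(\tau+k^r*\mu_n)(\cdot,y_{l_n})\big\|_{L^1(\R)}+\mathbb E\big\|(\sigma-\tau-k^r*\kappa)(\cdot,y)\big\|_{L^1(\R)}\le Cr .$$
The kernel $k^r$ is Lipschitz and vanishes at infinity, so $k^r*\mu_n(t)\to k^r*\kappa(t)$ boundedly and locally uniformly. Let $n\to\infty$ and then $r\to0$. After passing to a subsequence, we obtain that almost surely
\begin{equation}\label{eq:u-conv}
u_{l_n}\to\sigma_y\coloneqq\sigma(\cdot,\cdot,y)\quad\text{in }L^1_\loc([0,\infty)\times\R).
\end{equation}

{\bf Step 2:} \emph{Uniform convergence along the planes.} By Fatou's lemma, $B\coloneqq\liminf_nB_{l_n}$ has finite expectation. Fix a realization for which $B<\infty$ and~\eqref{eq:skor} and~\eqref{eq:u-conv} hold, and a subsequence along which $B_{l_n}\to B$. By~\eqref{eq:osc} and~\eqref{eq:interp}, for every $T$,
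$$\lim_{r\to0}\limsup_{n\to\infty}\Big(\osc_r\gamma_{l_n}(0)+\int_0^T\big(\osc_r\gamma_{l_n}(t)+\osc_ru_{l_n}(t)\big)\de t\Big)=0 .$$
Comparing these functions with their mollifications in $x$, we see that $\gamma_{l_n}\to\gamma$ and $u_{l_n}\to\sigma_y$ in $L^1(0,T;L^\infty(-L,L))$ for all $T$ and $L$. For the same reason $\gamma_{l_n}(0)\to\gamma(0)$ locally uniformly.

Along a further subsequence, $\gamma_{l_n}(t)$ and $u_{l_n}(t)$ converge locally uniformly, to continuous limits, for almost every $t$. Let $\mathcal T$ consist of these times and of $t=0$. By lower semicontinuity,
$$\int_0^\infty e^{-t}\big(\Ent(\partial_x\gamma(t))+\|\sigma_y(t)\|_{1/2}^2\big)\de t\le B .$$
Taking expectations completes the proof of $(ii)$.

{\bf Step 3:} \emph{The flow rule.} Fix $\delta$ and $x$. For $t\in\mathcal T$ we have $\gamma_{l_n}^\delta(t,x)\to\gamma^\delta(t,x)$, and every limit of maximizers is a maximizer. Thus, for almost every $t$,
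$$\limsup_{n\to\infty}H_\delta[\gamma_{l_n}(t),\sigma_y(t)](x)\le H_\delta[\gamma(t),\sigma_y(t)](x).$$
These quantities are bounded by $C_\delta\|\sigma_y(t)\|_\infty$. By Step~2, replacing $\sigma_y$ by $u_{l_n}$ on the left produces an error that vanishes in $L^1(0,T)$. So Fatou's lemma turns~\eqref{eq:dvisc} into~\eqref{eq:visc}. The same argument applies to $(-\gamma,-\sigma_y)$, and $(iii)$ follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:GB}]
The measures $\Pi_n$, and hence $\Pi$, are carried by the closed set of profiles that are nonincreasing in $x$ for all $t$ or nondecreasing in $x$ for all $t$. For such a profile and $0\le\varphi\in C^1_c(\R^2)$,
$$\int\varphi(\cdot,y)\,\de(-\partial_x\gamma(t))_\pm=\Big(\int\gamma(t,x)\,\partial_x\varphi(x,y)\,\de x\Big)_\pm ,$$
which is continuous in $(y,\gamma)$. So $\mu_n^\pm(t)\xrightharpoonup{*}\rho^\pm(t)\coloneqq\int(-\partial_x\gamma(t))_\pm\otimes\delta_y\,\de\Pi$, and the entropy bound follows as for $\kappa$. By Proposition~\ref{prop:adm}(i) we may differentiate~\eqref{eq:orowan} in $x$ in the sense of distributions. This shows that $f^\pm\coloneqq(-\partial_x\gamma)_\pm$ solve $\partial_tf^\pm\pm\partial_x(\sigma_yf^\pm)=0$. Since $\|\sigma_yf^\pm\|_{L^1(\R)}\le M\|\sigma_y\|_\infty$, Theorem~\ref{t:crowded}(ii) allows us to integrate these equations with respect to $\Pi$.
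\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:closed}]
By~\eqref{eq:data}, $\gamma(0)=\gamma_0(\cdot,y)$ for $\Pi$-a.e.\ $(y,\gamma)$, and the first marginal of $\Pi$ is the Lebesgue measure on $(0,1)$. Since $\kappa(t)$ is bounded in $L^1\cap L^\infty$, the stress is bounded and log-Lipschitz. By Proposition~\ref{prop:adm}(ii), the law of $\gamma|_{[0,T]}$ given $y$ is a Dirac mass. Hence $\kappa=-\partial_x\gamma$ by~\eqref{eq:kappa}, and Proposition~\ref{prop:adm}(i) gives the equation.
\end{proof}

\section{The sparse regime}\label{s:sparse}

\begin{proof}[Proof of Theorem~\ref{t:sparse}]
Let $\Lambda\coloneqq\log(1/h)$ and $r_\nu\coloneqq2^\nu h$ for $\nu\ge1$.

{\bf Step 1:} \emph{Decomposition of the force.} With $V_\xi$ from Lemma~\ref{lem:kernel}, let
$$W_a(z)\coloneqq V_{\xi_a}(z/h)\chi(z/h)\ge0,\qquad k_a^0\coloneqq-\xi_a\cdot\nabla W_a .$$
The kernel $k_a^0$ is odd, supported in $B_h$, and bounded by $C/|z|$. A dyadic partition of unity gives
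$$k^h_{ab}=\mathbf 1_{\{a=b\}}k_a^0+\sum_{\nu\ge1}k_{ab}^\nu ,$$
where $k^\nu_{ab}$ is odd, supported in $B_{r_\nu}$, and $|k^\nu_{ab}|+r_\nu|\nabla k^\nu_{ab}|\le C/r_\nu$. The terms with $r_\nu>1$ add up to a bounded Lipschitz kernel. For $a=a(i)$ we then have $\dot z_i=\xi_a\Phi(F_a(z_i)+f_i)$, where
$$F_a\coloneqq\tau_a+\sum_b\sum_{\nu\ge1}k^\nu_{ab}*\mu_b,\qquad f_i\coloneqq\eps\sum_{j\ne i,\ a(j)=a}k^0_a(z_i-z_j).$$

Let $\mu\coloneqq\sum_a\mu_a$ and $\Theta_r(z)\coloneqq\mu(B_{2r}(z))/r$, and set
$$E\coloneqq\frac{\eps^2}2\sum_{i\ne j,\ a(i)=a(j)}W_{a(i)}(z_i-z_j),\qquad w_i\coloneqq\Phi(F_a(z_i)+f_i)-\Phi(F_a(z_i)).$$
Since $\Phi$ is nondecreasing and Lipschitz, $f_iw_i\ge cw_i^2$. Moreover,
$$\dot E=-\eps\sum_if_iw_i-\eps\sum_if_i\,\Phi(F_{a(i)}(z_i)).$$
We symmetrize the last sum, using that $k^0_a$ is odd. On $B_h(z)$ we have $|\nabla F_a|\le C+C\sum_{r_\nu\le1}\Theta_{r_\nu}(z)/r_\nu$. Therefore
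\begin{equation}\label{eq:E}
\dot E+c\eps\sum_iw_i^2\le C\int h\,\Theta_h\Big(1+\sum_{r_\nu\le1}\frac{\Theta_{r_\nu}}{r_\nu}\Big)\de\mu .
\end{equation}
For fixed $h$ the right-hand side is bounded. Hence dislocations of the same species never meet, and the solution is global and unique. By (B2) and (B3), $E(0)\le Cd$.

{\bf Step 2:} \emph{The glide constraint.} Let $\bar z_i$ be the trajectory of the field $\xi_a\Phi(\sigma_a)$ starting from $z_i(0)$, and let $\bar\mu_a$ and $\bar\mu$ be the corresponding empirical measures. The flow of this field is bi-Lipschitz, preserves the lines parallel to $\xi_a$, and transports $\rho_a$. So (B1) gives $\|\bar\mu_a-\rho_a\|_*\le Cd$. Likewise, (B2) gives $\bar\mu_a(U)\le CLr$ for every rectangle $U$ with sides $L\ge\max\{d,r\}$ along $\xi_a$ and $r\ge h$ across. Define
$$X\coloneqq\eps\sum_i|z_i-\bar z_i|^2,\qquad Y\coloneqq X+E+d^{2/3},\qquad\varrho\coloneqq\sqrt Y ,$$
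and consider times at which $\varrho\le1/e$.

For $r\ge h$, let $Q$ range over the squares of side $5r$ centred at the points of $r\Z^2$. They have bounded overlap, and every ball $B_{2r}(z)$ lies in one of them. Let $m_Q\coloneqq\mu(Q)+\bar\mu(Q)$, and let $X_Q$ be the part of the sum $X$ for which $z_i\in Q$ or $\bar z_i\in Q$.

The difference $z_i-\bar z_i$ is parallel to $\xi_a$. So, if $z_i\in Q$ and $|z_i-\bar z_i|\le L$, then $\bar z_i$ lies in a fixed rectangle with sides $C(L+r)$ and $Cr$. Hence
$$m_Q\le C_2Lr+X_Q/L^2\qquad\text{for all }L\ge\max\{d,r\}.$$
Choosing $L=m_Q/(2C_2r)$ when this is allowed, we obtain the alternative
\begin{equation}\label{eq:alt}
m_Q\le2C_2r\max\{d,r\}\qquad\text{or}\qquad m_Q^3\le Cr^2X_Q .
\end{equation}
In particular,
\begin{equation}\label{eq:Theta}
\int\Theta_r^2\,\de\mu\le\sum_Q\frac{m_Q^3}{r^2}\le C(\varrho^2+r^2)\qquad\text{for all }r\ge h .
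\end{equation}
Since $h\Lambda\le Ch^{1/3}\le C\varrho$, the right-hand side of~\eqref{eq:E} is at most $C\varrho(\varrho+h\Lambda)\le CY$.

{\bf Step 3:} \emph{The long-range force.} We claim that
\begin{equation}\label{eq:force}
\|F_a-\sigma_a\|_{L^2(\mu)}\le C\varrho\big(\sqrt\Lambda+\log(1/\varrho)\big).
\end{equation}

Consider first the scales $r_\nu\le\varrho$, of which there are at most $C\Lambda$. By Lemma~\ref{lem:wolff} and~\eqref{eq:Theta}, they contribute at most $C\varrho\sqrt\Lambda$ to $F_a$ in $L^2(\mu)$. Since the densities are bounded, these scales and the part of $k_{ab}$ inside $B_h$ contribute at most $C\varrho$ to $\sigma_a$.

Next let $r=r_\nu\in(\varrho,1]$, so that $r\ge d$. If $B_{2r}(z)\subset Q$, then
$$|k^\nu_{ab}*(\mu_b-\bar\mu_b)(z)|\le C\min\Big\{\frac{\sqrt{m_QX_Q}}{r^2},\frac{m_Q}r\Big\}.$$
In either case of~\eqref{eq:alt}, the square of this bound times $m_Q$ is at most $CX_Q$. Thus $\|k^\nu_{ab}*(\mu_b-\bar\mu_b)\|_{L^2(\mu)}\le C\varrho$, and there are at most $C\log(1/\varrho)$ such scales. Also $|k^\nu_{ab}*(\bar\mu_b-\rho_b)|\le Cd/r_\nu^2$, and these terms add up to at most $Cd/\varrho^2\le C\varrho$.

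Finally, the scales $r_\nu>1$ contribute at most $C\sum_b\|\mu_b-\rho_b\|_*\le C\varrho$. This proves~\eqref{eq:force}.

{\bf Step 4:} \emph{Conclusion.} Since $\Phi$ and $\sigma_a$ are Lipschitz,
$$|\dot z_i-\dot{\bar z}_i|\le|w_i|+C|F_a-\sigma_a|(z_i)+C|z_i-\bar z_i| .$$
We differentiate $X$, absorb the terms with $w_i$ by Young's inequality and~\eqref{eq:E}, and use~\eqref{eq:force}. This gives
$$\dot Y\le CY\big(\sqrt\Lambda+\log(1/Y)\big).$$
Thus $Z\coloneqq\sqrt\Lambda+\log(1/Y)$ satisfies $\dot Z\ge-CZ$. With $c_3\coloneqq e^{-CT}$ we obtain
$$Y(t)\le Y(0)^{c_3}e^{\sqrt\Lambda}\qquad\text{as long as }Y\le e^{-2}.$$
Recall that $Y(0)\le Cd^{2/3}$ and $\|\mu_a-\rho_a\|_*\le C\sqrt Y$. If $Y(0)^{c_3}e^{\sqrt\Lambda}<e^{-2}$, then by continuity the estimate holds on $[0,T]$, and~\eqref{eq:rate} follows. Otherwise~\eqref{eq:rate} holds for large $C$, because its left-hand side is bounded.
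\end{proof}

\appendix
\section{Sup-convolutions and odd kernels}

\begin{proof}[Proof of Proposition~\ref{prop:adm}]
$(i)$ For almost every $(t,x)$,
$$H_\delta[\gamma(t),\sigma(t)](x)\le\big(\sigma(t,x)+C\delta^{1/4}\|\sigma(t)\|_{1/2}\big)|\partial_x\gamma^\delta(t,x)| .$$
By~\eqref{eq:supconv}, $\gamma^\delta(t)$ converges strictly to $\gamma(t)$ as $\delta\to0$, so $|\partial_x\gamma^\delta(t)|\xrightharpoonup{*}|\partial_x\gamma(t)|$. We integrate~\eqref{eq:visc} against a nonnegative test function of $x$ and let $\delta\to0$. This gives $\partial_t\gamma\le\sigma|\partial_x\gamma|$ in the sense of distributions. The pair $(-\gamma,-\sigma)$ gives the opposite inequality, and $\sigma|\partial_x\gamma|$ is locally integrable.

$(ii)$ Let $\gamma_1,\gamma_2$ be the two solutions, and use only times that belong to both sets $\mathcal T$. For small $\delta$, set
$$w\coloneqq\gamma_1^\delta+(-\gamma_2)^\delta,\qquad\overline w(t)\coloneqq\sup_xw(t,x).$$
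Let $x_1,x_2$ be maximizers for the two terms of $w(t,x)$, and let $v_j\coloneqq(x_j-x)/\delta$. For all $b\in\R$ we have $w(t,x+b)\ge w(t,x)+(v_1+v_2)b-b^2/\delta$. Hence $\delta(v_1+v_2)^2\le4(\overline w(t)-w(t,x))$.

With $r\coloneqq\sqrt{2M\delta}$ we also have $|x_j-x|^2\le2\delta\osc_r\gamma_j(t)$. We use the log-Lipschitz bound, distinguishing whether $|x_j-x|\le\delta$ or not, and find
$$\sum_j|\sigma(t,x_j)-\sigma(t,x)|\,|v_j|\le e_\delta(t)\coloneqq C\log(1/\delta)\big(\delta+\osc_r\gamma_1(t)+\osc_r\gamma_2(t)\big).$$
By~\eqref{eq:osc} and dominated convergence, $e_\delta\to0$ in $L^1(0,T)$. Adding the two inequalities~\eqref{eq:visc}, we get
$$w(t_2,x)-w(t_1,x)\le\int_{t_1}^{t_2}\Big(C_\delta\sqrt{\overline w(t)-w(t,x)}+e_\delta(t)\Big)\de t\le C_\delta'(t_2-t_1).$$

Suppose that $\overline w(t_2)\ge\overline w(t_1)$, and choose $x$ with $w(t_2,x)\ge\overline w(t_2)-(t_2-t_1)^2$. The last bound, applied on $[t_1,t]$ and on $[t,t_2]$, shows that $\overline w(t)-w(t,x)\le C_\delta(t_2-t_1)$ for $t\in(t_1,t_2)$. So in any case
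$$\overline w(t_2)-\overline w(t_1)\le C_\delta(t_2-t_1)^{3/2}+\int_{t_1}^{t_2}e_\delta\,\de t .$$
Summing over finer and finer partitions gives $\gamma_1(t)-\gamma_2(t)\le\overline w(t)\le\overline w(0)+\int_0^Te_\delta\,\de t$. The common initial datum is uniformly continuous, so the right-hand side vanishes as $\delta\to0$. We conclude by exchanging $\gamma_1$ and $\gamma_2$.
\end{proof}

The last lemma is a dyadic form of a known bound for odd singular integrals by the Wolff energy, see~\cite{ENV} and~\cite[Theorem~3.1]{AE}. We include the short proof.

\begin{lemma}\label{lem:wolff}
Let $K=\sum_\nu k^\nu$ be a finite sum of odd kernels, with $k^\nu$ supported in $B_{r_\nu}$, $r_\nu=2^\nu h$, and $|k^\nu|+r_\nu|\nabla k^\nu|\le1/r_\nu$. Let $0\le\mu'\le\mu$ be finite measures on $\R^2$, and let $\Theta_r(z)=\mu(B_{2r}(z))/r$. Then, with an absolute constant $C$,
$$\int|K*\mu'|^2\,\de\mu\le C\sum_\nu\int\Theta_{r_\nu}^2\,\de\mu .$$
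\end{lemma}

\begin{proof}
First let $\mu'=\mu$, and put $f_\nu\coloneqq k^\nu*\mu$. For $\nu\le\nu'$ we have $|\nabla f_{\nu'}|\le\Theta_{r_{\nu'}}(z)/r_{\nu'}$ on $B_{r_\nu}(z)$. Since $k^\nu$ is odd,
$$\int f_\nu f_{\nu'}\,\de\mu=\frac12\iint k^\nu(z-z')\big(f_{\nu'}(z)-f_{\nu'}(z')\big)\,\de\mu(z')\,\de\mu(z)\le2^{\nu-\nu'}\int\Theta_{r_\nu}\Theta_{r_{\nu'}}\,\de\mu .$$
Summing over $\nu$ and $\nu'$ proves the claim in this case. In general, let $\mu''\coloneqq\mu-\mu'$. Then
$$\int|K*\mu'|^2\,\de\mu\le\int|K*\mu'|^2\,\de\mu'+2\int|K*\mu|^2\,\de\mu+2\int|K*\mu''|^2\,\de\mu'',$$
and the first case applies to each term.
\end{proof}

\end{document}
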